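\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\inv}{^{-1}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\kd}{kd}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\title[The topology of $\sigma$-compact and $k_\w$ groups]
{The topology of $\sigma$-compact and $k_\w$ groups, via continua, Lie subgroups and general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
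By the solution of Hilbert's fifth problem, an $n$-dimensional locally compact group is locally the product of $\R^n$ and a zero-dimensional space. We prove that the same holds for all $\sigma$-compact groups. This follows from a structure theorem for arbitrary topological groups whose compact subsets have bounded dimension: such a group is locally the product of a Lie group and a space without nondegenerate continua, and its continuum component is a continuous injective image of a connected locally compact group. In particular, a locally connected finite-dimensional group is a Lie group if it is $\sigma$-compact or continuum-connected. This solves a problem of Banakh and Zdomskyy.

We then consider abelian $k_\w$ groups whose compact subsets are metrizable and finite-dimensional. Two such groups with infinite-dimensional arc components are homeomorphic if and only if they are homotopy equivalent. Every locally contractible group in this class is a Lie group or an $\R^\infty$-manifold.
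\end{abstract}

\maketitle

\section{Overview and main results}

A Hausdorff space is $k_\w$ if it is the direct limit of an increasing sequence of compact subspaces. The $k_\w$ groups include the Pontryagin--van Kampen duals of metrizable abelian groups, and the free and free abelian topological groups $F(X)$ and $A(X)$ over compact spaces. Chis, Ferrer, Hern\'andez and Tsaban \cite{CFHT} computed the character of a locally quasiconvex abelian $k_\w$ group from the weights of the compact subsets of the group and of its quotients. If the compact subsets are metrizable and the group is not locally compact, their formula always gives the dominating number $\mathfrak d$. We show that compact subsets reveal much more than the size of a local base. For wide classes of groups, they lead to a description of the underlying space itself.

All groups and spaces are Hausdorff, and $\dim$ is the covering dimension. In analogy with the compact weight of \cite{CFHT}, the \emph{compact dimension} of a space $X$ is
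$$\kd(X)=\sup\{\dim K : K\sub X\text{ compact}\}.$$
We have $\kd(X)\le\dim X$. Equality holds for $\sigma$-compact groups, by the countable sum theorem.

A \emph{continuum} is a nonempty compact connected space, not necessarily metrizable. A space is \emph{punctiform} if all continua in it are singletons. The \emph{continuum component} of a group $G$ is the union of all continua containing the identity element $e$, and the \emph{arc component} of $G$ is the union of all paths through $e$. Both are normal subgroups. An \emph{analytic subgroup} of $G$ is a subgroup equipped with a finer topology that makes it a connected Lie group.

Gleason and Palais \cite{GP} proved that the arc component of a group of finite compact dimension is analytic. Our first main theorem describes how the rest of the group is arranged around this subgroup. It assumes no commutativity, completeness or countability property.

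\begin{thm}\label{main}
Let $G$ be a topological group with $\kd(G)=n<\infty$, and let $L$ be its arc component, with its Lie topology.
\begin{enumerate}
\item The dimension of $L$ is $n$. There are a punctiform set $S\sub G$ and an open ball $B\sub L$, both containing $e$, such that the multiplication $S\times B\to G$ is an open embedding.
\item There is a continuous bijective homomorphism from a connected $n$-dimensional locally compact group $H$ onto the continuum component of $G$. Each continuum in this component is the image of a continuum in $H$.
\end{enumerate}
\end{thm}

The solenoids show that $H$ need not be a Lie group. As a consequence, the local topological description of finite-dimensional locally compact groups \cite{MZ} holds for all $\sigma$-compact groups.

\begin{thm}\label{sigma}
Every $\sigma$-compact group of dimension $n<\infty$ is locally homeomorphic to $\R^n\times Z$, for a zero-dimensional closed subspace $Z$.
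\end{thm}

\begin{cor}\label{fifth}
Let $G$ be a locally connected finite-dimensional group. If $G$ is $\sigma$-compact, or if any two points of $G$ lie in a continuum, then $G$ is a Lie group.
\end{cor}

Finite-dimensional groups were known to be Lie groups when they are locally arcwise connected \cite{GP}, when they are locally connected and arcwise connected (Hudson \cite{Hudson}), and when they are locally continuum-connected (Banakh and Zdomskyy \cite{BZ}). The second case of Corollary \ref{fifth} answers Problem 1.8 of \cite{BZ}. Local connectedness alone is not enough, since $\R^2$ has nontrivial connected, locally connected subgroups without arcs (see \cite{BZ}).

Zelenyuk \cite[\S4.3]{PZ} classified the countable $k_\w$ groups up to homeomorphism. Banakh \cite{Ba01} proved that an uncountable nonmetrizable zero-dimensional $k_\w$ group with metrizable compact subsets is homeomorphic to the direct limit $(2^\w)^\infty$ of the finite powers of the Cantor set. For a class containing the locally quasiconvex groups, we extend the local form of their classification to all finite dimensions.

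\begin{cor}\label{split}
Let $G$ be a $\sigma$-compact abelian group of dimension $n<\infty$ whose continuous characters separate points.
\begin{enumerate}
\item The group $G$ is locally isomorphic to $\R^n\times Z$, for a closed zero-dimensional subgroup $Z$.
\item If $G$ is $k_\w$ and its compact subsets are metrizable, then $Z$ is locally homeomorphic to a point, the Cantor set, a countable $k_\w$ group, or $(2^\w)^\infty$.
\end{enumerate}
\end{cor}

We turn to infinite dimension. For brevity, call a space \emph{finitary} if it is $k_\w$ and each of its compact subsets is metrizable and finite-dimensional. Examples are the direct limit $\R^\infty$ of the spaces $\R^n$, and the groups $F(X)$ and $A(X)$ for finitary $X$. The \emph{arc dimension} of a group is the compact dimension of its arc component. It is finite if and only if this component is analytic. Our second main theorem is the following one.

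\begin{thm}\label{class}
Two finitary abelian groups of infinite arc dimension are homeomorphic if and only if they are homotopy equivalent.
\end{thm}

Results of this form are familiar for infinite-dimensional manifolds, but the groups in Theorem \ref{class} need not even be locally connected. When they are locally contractible, we obtain complete invariants.

\begin{thm}\label{manifold}
Every locally contractible finitary abelian group is a Lie group or an $\R^\infty$-manifold. Two such groups are homeomorphic if and only if they have the same dimension, the same number of components, and isomorphic homotopy groups $\pi_k$ for all $k\ge1$.
\end{thm}

This is a $k_\w$ counterpart, for abelian groups, of the Dobrowolski--Toru\'nczyk Theorem \cite{DT} that a Polish group which is an absolute neighborhood retract is a Lie group or a Hilbert manifold. The closest earlier results concern special groups. Banakh \cite{Ba98} treated finitary topological vector spaces, and Zarichnyi \cite{Za} treated free topological groups over absolute neighborhood retracts. For free topological groups, our classification needs no local hypothesis.

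\begin{cor}\label{free}
Let $X$ and $Y$ be homotopy equivalent finitary spaces, each containing an arc. Then $A(X)$ is homeomorphic to $A(Y)$, and $F(X)$ is homeomorphic to $F(Y)$.
\end{cor}

Section \ref{sec:tools} presents two tools, an invariance lemma and local cross sections. Theorem \ref{main}(1), Theorem \ref{sigma} and Corollary \ref{split} are proved in Section \ref{sec:local}. Theorem \ref{main}(2) and Corollary \ref{fifth} are proved in Section \ref{sec:global}. Section \ref{sec:gp} establishes a general position theorem for abelian groups, from which the remaining results are deduced in Sections \ref{sec:class} and \ref{sec:free}. Sections \ref{sec:gp}--\ref{sec:free} can be read directly after Section \ref{sec:tools}.

\section{Continua in topological groups}\label{sec:tools}

We use freely the sum and product theorems of dimension theory \cite{En}, and the fact that nonempty punctiform compact spaces are zero-dimensional. We also use \emph{boundary bumping}: if $M$ is a proper subcontinuum of a continuum $K$, then each neighborhood of $M$ contains a continuum $M'$ with $M\subsetneq M'\sub K$.

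Let $H^*$ be the \v{C}ech cohomology of compact pairs, with integer coefficients \cite[Chapter 6]{Sp}. It is continuous, and satisfies strong excision. By continuity, if $K$ is a continuum, then the maps $(X,A)\to(X\times K,A\times K)$ given by $x\mapsto(x,k)$, for $k\in K$, all induce the same homomorphism. By Alexandroff's Theorem \cite[Appendix]{Na}, the dimension of a nonempty finite-dimensional compact space $X$ is the largest $n$ such that $H^n(X,A)\ne0$ for some closed $A$.

\begin{defn}
A compact pair $(X,A)$ is an \emph{$n$-membrane} if there is a nonzero $\xi\in H^n(X,A)$ whose restriction to $(Y,Y\cap A)$ vanishes for each proper closed subset $Y$ of $X$.
\end{defn}

In this case, $A\neq X$. By continuity and Zorn's Lemma, every $n$-dimensional compact space contains an $n$-membrane. The next lemma is a form of the invariance of domain arguments that go back to Montgomery (cf.\ \cite{GP,BZ}).

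\begin{lem}\label{invariance}
Let $(X,A)$ be an $n$-membrane in a group $G$, and let $K\sub G$ be a continuum with $e\in K$ and $\dim XK\le n$. Then $xK\inv\sub X$ for each $x\in X\sm AK$.
\end{lem}
\begin{proof}
Assume that $x\in X\sm AK$, $g\in K$ and $x\notin Xg$. Let $Y=AK\cup Xg$. Then $X\cap Y$ is a proper closed subset of $X$ containing $A$. By exactness, $\xi$ comes from a class in $H^n(X,X\cap Y)\cong H^n(X\cup Y,Y)$. Since $H^{n+1}(XK,X\cup Y)=0$, this class extends to a class $\eta\in H^n(XK,Y)$.

Multiplication maps $(X\times K,A\times K)$ into $(XK,Y)$. Thus, the right translations by $e$ and by $g$ pull $\eta$ back to the same element of $H^n(X,A)$. The first pullback is $\xi$. The second is $0$, since $Xg\sub Y$. This is a contradiction.
\end{proof}

The following two consequences are known. We include their short proofs.

\begin{cor}[Banakh--Zdomskyy \cite{BZ}]\label{trap}
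If $\kd(G)<\infty$, then there are a neighborhood $U$ of $e$ and a compact set containing all continua $K$ with $e\in K\sub U$.
\end{cor}
\begin{proof}
Take a $\kd(G)$-membrane $(X,A)$ in $G$ and a point $x\in X\sm A$. The neighborhood $G\sm A\inv x$ and the compact set $X\inv x$ are as required.
\end{proof}

\begin{cor}[Gleason--Palais \cite{GP}]\label{GP}
If $\kd(G)<\infty$, then the arc components of the open subsets of $G$ form a base for a Lie group topology, which has the same paths as $G$. In particular, the arc component of $G$ is analytic.
\end{cor}
\begin{proof}
In any group, these sets form a base for a finer, locally arcwise connected group topology with the same paths. Refining the topology does not increase the compact dimension. By Corollary \ref{trap}, applied to the new topology, this topology is locally compact. A finite-dimensional, locally connected, locally compact group is a Lie group \cite[p.~185]{MZ}.
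\end{proof}

The second tool is the classical construction of a cross section by averaging. We need it for subgroups that are not closed.

\begin{lem}\label{section}
Let $L$ be an analytic subgroup of a group $G$. There are a set $S\sub G$ and a relatively compact open ball $B$ in the Lie group $L$, both containing $e$, such that the multiplication $S\times B\to G$ is an open embedding.
\end{lem}
\begin{proof}
Let $d=\dim L$. Take a smooth chart of $L$ at $e$, and restrict it to a compact neighborhood of $e$ in $L$. As $G$ is Tychonoff, this restriction extends to a continuous map $f\colon G\to\R^d$. Let $\psi$ be a smooth probability density for the left Haar measure of $L$, with compact support near $e$, and let $\varphi(g)=\int_L f(gl)\psi(l)\,dl$. For $g\in G$ and $h\in L$,
$$\varphi(gh)=\int_L f(gl)\psi(h\inv l)\,dl.$$
This function is smooth in $h$, and both it and its derivative in $h$ are continuous on $G\times L$. If the support of $\psi$ is small enough, then the derivative at $(e,e)$ is close to that of the chart, and is thus invertible.

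Apply the implicit function theorem, with $g$ as a parameter. We obtain open identity neighborhoods $V\sub G$ and $B_0\sub L$ and a continuous map $\beta\colon V\to B_0$, such that $\beta(g)$ is the unique $h\in B_0$ with $\varphi(gh\inv)=\varphi(e)$. Take an open identity neighborhood $V_1\sub G$ and a small ball $B\sub B_0$ around $e$ with $V_1B\sub V$. Let $S=\{s\in V_1:\varphi(s)=\varphi(e)\}$. Then $\beta(sb)=b$ for all $s\in S$ and $b\in B$. Thus, the set
$$SB=\{g\in V:\beta(g)\in B,\ g\beta(g)\inv\in V_1\}$$
is open, and $g\mapsto(g\beta(g)\inv,\beta(g))$ is a continuous inverse of the multiplication.
\end{proof}

We call $(S,B)$ a \emph{cross section} for $L$, and denote the two projections by $\sigma\colon SB\to S$ and $\beta\colon SB\to B$. The ball $B$ may be replaced by any smaller one. Note that $G$ and $L$ induce the same topology on $B$.

\section{When the compact dimension is finite}\label{sec:local}

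A cross section for the arc component contains no arcs. To prove that it is punctiform, we equip it with a local multiplication, and adapt Gleason's construction of arcs in locally compact groups \cite{Gl}. Corollary \ref{trap} takes the place of local compactness.

\begin{lem}\label{arcs}
Let $W$ be a closed neighborhood of a point $e$ in a Tychonoff space $S$, and let $*\colon W\times W\to S$ be continuous. Assume that:
\begin{enumerate}
\item $x*e=e*x=x$ for all $x\in W$, and $*$ is injective in each variable;
\item $(x*y)*z=x*(y*z)$ whenever $x,y,z,x*y,y*z\in W$;
\item some compact set $C\sub W$ contains all continua $K$ with $e\in K\sub W$.
\end{enumerate}
If $e$ lies in a nondegenerate continuum in $S$, then $S$ contains a nonconstant path.
\end{lem}
\begin{proof}
A continuum $N$ with $e\in N\sub W$ and $N*N\sub N$ is a compact cancellative semigroup, and thus a compact connected group \cite[9.16]{HR}. A nontrivial compact connected group has a nontrivial one-parameter subgroup \cite{HM}. We may therefore assume that $\{e\}$ is the only such $N$.

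By boundary bumping, there is a net of nondegenerate continua $K_i$, with $e\in K_i\sub W$, converging to $e$. All limits in $i$ are taken along a fixed ultrafilter containing the tails of the index set. Let $K_i^0=\{e\}$, and let $K_i^{j+1}=K_i^j*K_i$ as long as $K_i^j\sub W$. These are increasing continua. If $K_i^j\sub W$ then, by (2) and induction, a product of $j$ elements of $K_i$ may be split at any place into the product of its initial and final parts.

If all $K_i^j$ were contained in $W$, the closure of their union would be a nondegenerate continuum in $C$ closed under $*$. Thus, there is a largest $m_i$ with $K_i^{m_i}\sub W$. By the continuity of $*$, $m_i\to\infty$. Choose $m_i+1$ elements of $K_i$ whose product, taken from left to right, is outside $W$. For $t\in[0,1]$, let $\gamma_i(t)\in C$ be the product of the first $\lfloor tm_i\rfloor$ of them, and let $\gamma(t)=\lim_i\gamma_i(t)$. Then $\gamma(0)=e$. Since the last factors converge to $e$, the point $\gamma(1)$ is a limit of points outside $W$. Hence $\gamma(1)\ne e$.

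It remains to prove that $\gamma$ is continuous. For $0<r\le1$, let
$$N_r=\lim_i K_i^{\lfloor rm_i\rfloor}$$
in the compact hyperspace of subcontinua of $C$. The continua $N_r$ increase with $r$, and $N_r*N_r\sub N_{2r}$ for $r\le1/2$. Thus, $\bigcap_r N_r$ is a continuum closed under $*$, and is equal to $\{e\}$. By compactness, each neighborhood of $e$ contains some $N_r$. Splitting products and passing to the limit, we have that
$$\gamma(t)\in\gamma(s)*N_r\qquad(s\le t<s+r).$$
Let $(t_\alpha,\gamma(t_\alpha))$ be a net converging to $(t,y)$. Along a subnet, $\gamma(t)=\gamma(t_\alpha)*a_\alpha$ or $\gamma(t_\alpha)=\gamma(t)*a_\alpha$, with $a_\alpha\to e$. In both cases, $y=\gamma(t)$. Thus, $\gamma\colon[0,1]\to C$ has a closed graph, and is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $(S,B)$ be a cross section for $L$. By Corollary \ref{GP}, a path passing through a point $s\in S$ remains in $sB$ for nearby times. As $S\cap sB=\{s\}$, all paths in $S$ are constant. Thus, $\sigma$ is constant along every path in $SB$.

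Choose a product neighborhood $O=S_1B_1$ of $e$, with $S_1$ open in $S$ and $B_1\sub B$ a ball, such that $OO\sub SB$. Each $g\in O$ is joined to $\sigma(g)$ by a path in $O$. Multiplying two such paths, we obtain
\begin{equation}\label{eq:sigma}
\sigma(gh)=\sigma(\sigma(g)\sigma(h))\qquad(g,h\in O).
\end{equation}
Let $U$ be a closed symmetric neighborhood of $e$, as in Corollary \ref{trap}, with $UU\sub O$. The set $W=S\cap U$ is closed in $G$. For $x,y\in W$, define $x*y=\sigma(xy)$.

We verify the assumptions of Lemma \ref{arcs}. By \eqref{eq:sigma}, both sides of the associative law are equal to $\sigma(xyz)$. Also,
$$y=\sigma\bigl(\sigma(x\inv)(x*y)\bigr)\quad\text{and}\quad x=\sigma\bigl((x*y)\sigma(y\inv)\bigr),$$
so $*$ is injective in each variable. Assumption (3) follows from the choice of $U$. By the lemma, no nondegenerate continuum in $S$ contains $e$. Applying $\sigma$, we conclude:
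\begin{equation}\label{eq:small}
\text{Every continuum $K$ with $e\in K\sub SB$ is contained in $B$.}
\end{equation}

Assume that $K\sub S$ is a nondegenerate continuum, and let $s\in K$. By boundary bumping, we may assume that $s\inv K\sub SB$. By \eqref{eq:small}, $K\sub S\cap sB=\{s\}$; a contradiction. Thus, $S$ is punctiform.

Finally, each compact subset of $G$ is a finite union of compact sets, each embeddable in the product of a zero-dimensional compact space and a cube of dimension $\dim L$. Thus, $\kd(G)=\dim L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sigma}]
The set $W$ in the preceding proof is $\sigma$-compact and punctiform. By the countable sum theorem, it is zero-dimensional. Let $Z$ be a clopen neighborhood of $e$ in $W$ that is contained in the interior of $W$ in $S$. Then $Z$ is closed in $G$, and $ZB$ is an open copy of $Z\times\R^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{split}]
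(1) Let $p\colon\R^n\to L$ be the universal covering homomorphism. For each character $\chi\colon G\to\T$, the map $\chi\circ p$ lifts to a linear functional on $\R^n$. Since characters separate points, no line is annihilated by all of these functionals. Thus, there is a continuous homomorphism $\chi\colon G\to\T^n$ such that $\chi\circ p$ is a local isomorphism.

Let $Z=\ker\chi$. For $g$ near $0$, let $v(g)$ be the small solution of $\chi(p(v))=\chi(g)$. The homomorphism $(v,z)\mapsto p(v)+z$ from $\R^n\times Z$ to $G$ has the local inverse $g\mapsto(v(g),g-p(v(g)))$. We may take $B$ so small that $B\cap Z=\{0\}$. By \eqref{eq:small} and boundary bumping, $Z$ is punctiform. Being $\sigma$-compact, it is zero-dimensional.

(2) If the $k_\w$ group $Z$ is metrizable then it is locally compact, and is thus discrete or locally a Cantor set. Otherwise, $Z$ is countable or, by \cite{Ba01}, homeomorphic to $(2^\w)^\infty$.
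\end{proof}

\section{The continuum component}\label{sec:global}

In this section, $\kd(G)=n<\infty$, $L$ is the arc component of $G$, $\mathfrak l$ is its Lie algebra, and $(S,B)$ is a cross section for $L$. Small continua lie in cosets of $L$, but large ones may meet uncountably many cosets. We will find a single compact subgroup that accounts for all of them.

By Corollary \ref{GP}, conjugation by an element of $G$ is an automorphism of the Lie group $L$. This defines a homomorphism $\Ad\colon G\to\GL(\mathfrak l)$.

\begin{lem}\label{Ad}
The homomorphism $\Ad$ is continuous.
\end{lem}
\begin{proof}
Take an identity neighborhood $O\sub G$ and a ball $B_1\sub B$ around $e$ with $gB_1g\inv\sub SB$ for all $g\in O$. By \eqref{eq:small}, $gB_1g\inv\sub B$. Thus, $(g,l)\mapsto glg\inv$ is continuous as a map from $O\times B_1$ to the Lie group $L$. Passing to exponential coordinates, we see that $\Ad$ is continuous at $e$.
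\end{proof}

The next lemma belongs to Goto's theory of generalized maximal tori \cite{Go}. We derive it from the following standard facts about a connected Lie group $\Lambda$ \cite[Chapters XII, XV, XVI]{Ho}.
\begin{enumerate}
\item[(L1)] If $I$ is a dense analytic subgroup of $\Lambda$ and $T$ is a maximal torus, then $\Lambda=IT$.
\item[(L2)] The centralizer of a torus in $\Lambda$ is connected.
\item[(L3)] The center of $\Lambda$ is contained in a connected abelian subgroup.
\item[(L4)] If $\Lambda$ is simply connected, then its center contains no nontrivial torus.
\end{enumerate}

\begin{lem}\label{goto}
Every connected Lie group $L$ has a closed subgroup $A\cong\R^k$, $k\ge0$, with the following property. If $X\sub L$ and $\Ad(X)$ is relatively compact in $\GL(\mathfrak l)$, then $X\sub DA$ for some compact $D\sub L$.
\end{lem}
\begin{proof}
It suffices to find a connected abelian subgroup with this property, since its closure is the product of a torus and a vector group. We may thus pass to the universal cover, and assume that $L$ is simply connected. Then the closure $\Lambda$ of $\Ad(L)$ acts on $L$ by automorphisms, fixing the center pointwise.

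Let $T$ be a maximal torus of $\Lambda$. By (L1), the homomorphism $(l,t)\mapsto\Ad(l)t$ maps $L\rtimes T$ onto $\Lambda$. It is therefore open, and each compact subset of $\Lambda$ is covered by the image of a compact set. It follows that $X\sub D\Ad\inv(T)$ for some compact $D\sub L$.

Let $F$ be the group of fixed points of $T$ in $L$. By (L2), applied in $L\rtimes T$, the group $F$ is connected. Let $a\in\Ad\inv(T)$. As $T$ is abelian, the map $t\mapsto t(a)a\inv$ takes $T$ into the center of $L$. Since $T$ fixes the center, this map is a homomorphism, and by (L4) it is trivial. Thus, $a\in F$. Conjugation by $a$ belongs to $T$, and hence $a$ is central in $F$. Apply (L3) to $F$.
\end{proof}

Fix such a subgroup $A$ of $L$, and regard it as a Euclidean space. Let
$$V=\{v\in A:\text{the line $\R v$ is relatively compact in $G$}\}.$$
A product of finitely many relatively compact sets is relatively compact. Thus, $V$ is a linear subspace of $A$, and its closure $N$ in $G$ is a compact connected abelian group.

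\begin{lem}\label{chains}
Let $C\sub G$ and $E\sub L$ be compact, with $e\in C$. Let $M$ be the set of endpoints of all finite sequences $e=l_0,l_1,\dots,l_r$ in $L\cap C$ with $l_{i+1}\in El_i$ for all $i$. Then $M\sub DV$ for some compact $D\sub L$.
\end{lem}
\begin{proof}
By Lemmata \ref{Ad} and \ref{goto}, there is a compact set $D_0\sub L$ such that each $l\in M$ can be written as $d_la_l$, with $d_l\in D_0$ and $a_l\in A$. We may take $a_e=0$. If $l,l'\in M$ and $l'\in El$, then $a_{l'}a_l\inv$ lies in the compact set $A\cap D_0\inv ED_0$. Thus, for a large enough $\rho$, the $\rho$-neighborhood $X$ of $\{a_l:l\in M\}+V$ in $A$ is open and connected. It is relatively compact in $G$, since $a_l\in D_0\inv C$ and $V\sub N$.

It suffices to prove that $X\cap V^\perp$ is bounded. Assume otherwise, and take $y_j\in X\cap V^\perp$ with $|y_j|\to\infty$ and $y_j/|y_j|\to u$.

We use a theorem of Stromquist and Woodall \cite{SW}: given $m$ nonatomic probability measures on $[0,1]$ and $\theta\in[0,1]$, some union of at most $m$ intervals has measure $\theta$ with respect to each of them. Join $0$ to $y_j$ by a polygonal path in $X$. Apply the theorem to the positive and negative variations of the $k$ coordinates of this path, normalizing those that are nonzero. It follows that $\theta y_j$ is a sum of $2k$ elements of $X-X$.

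Thus, all segments $[0,y_j]$ lie in a single compact subset of $G$. So does their limit, the ray through $u$. Then $u\in V$, although $u$ is a unit vector in $V^\perp$; a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $U$ be an open neighborhood of $e$ with $UU\sub SB$. The compact group $N$ has a closed subgroup $P\sub U$ such that $N/P$ is a torus. Intersecting $P$ with the kernel of $\Ad$, we may also assume that $P$ centralizes $L$. Let $\pi\colon G\to G/P$ be the projection onto the coset space. This map is open and perfect. The Lie group $L'=L/(L\cap P)$ acts freely and continuously on $G/P$, by $(gP)l=glP$. Let $j\colon L'\to G/P$ be the orbit map of $\pi(e)$. It is continuous and injective. We need two observations.

(a) \emph{The image of $V$ in $L'$ is relatively compact.} Each one-parameter subgroup of $N/P$ lifts to $N$ \cite{HM}, and the lift lies in $L$. Thus, the closed subgroup $L\cap N$ of the Lie group $L$ maps onto $N/P$. By the open mapping theorem, $(L\cap N)/(L\cap P)$ is compact. This group contains the image of $V$.

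(b) \emph{Each continuum $Q$ with $\pi(e)\in Q\sub\pi(U)$ is contained in $\pi(B)$.} The set $\pi\inv(Q)$ is compact, and is contained in $UP\sub SB$. As $\pi$ is open, each nonempty clopen subset of $\pi\inv(Q)$ maps onto $Q$. By compactness, so does the component of $e$. By \eqref{eq:small}, this component lies in $B$.

Now let $K\sub G$ be a continuum containing $e$. Let $M$ be the component of the identity in the closed subset $j\inv(\pi(K))$ of $L'$. Fix a compact symmetric identity neighborhood $E\sub L$. As $M$ is connected, each of its points is reached from the identity by a finite sequence in $M$ whose steps are left multiplications by elements of the image of $E$. This sequence lifts to one as in Lemma \ref{chains}, with $C=KP$. By that lemma and (a), $M$ is compact.

We claim that $\pi(K)=j(M)$. Since $L'$ is a manifold, the map $j\inv\colon j(M)\to L'$ extends to a continuous map $b$ from a neighborhood of $j(M)$ in $\pi(K)$ to $L'$. The map $z\mapsto zb(z)\inv$ sends $j(M)$ to $\pi(e)$. If the claim fails, boundary bumping provides a continuum $K'$, with $j(M)\subsetneq K'\sub\pi(K)$, which this map sends into $\pi(U)$. By (b), it sends $K'$ into $\pi(B)$. Thus, $K'\sub\pi(B)b(K')$, and the latter set is contained in the image under $j$ of a compact subset of $L'$. It follows that $j\inv(K')$ is a continuum in $j\inv(\pi(K))$ properly containing $M$. This contradiction proves the claim.

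We have shown that each continuum through $e$ is contained in $DP$ for some compact $D\sub L$. Conversely, each point of $LP\sub LN$ lies in a continuum through $e$. Thus, the continuum component is $LP$. Let $H$ be the quotient of $L\times P$ by the kernel of the multiplication homomorphism $L\times P\to G$. Then $H$ is locally compact, and maps continuously and bijectively onto $LP$. Each continuum in $LP$ is contained in the image of a compact subset of $H$, and is therefore the image of a continuum. In particular, $H$ is connected. As $H$ is $\sigma$-compact and the maps $L\to H\to G$ are injective, $\dim H=n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fifth}]
By Theorem \ref{main}(2), the group $G$ is $\sigma$-compact in both cases. The space $Z$ in Theorem \ref{sigma} is then zero-dimensional and locally connected, and thus discrete. Hence $B$ is open in $G$, and $G$ is a Lie group.
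\end{proof}

\section{General position in abelian groups}\label{sec:gp}

From now on, a \emph{test pair} $(Y,Y_0)$ consists of a finite-dimensional compact metric space $Y$ and a closed, possibly empty, subset $Y_0$. We fix a continuous function $\tau\colon Y\to[0,1]$ with zero set $Y_0$.

\begin{defn}
A group $G$ has the \emph{embedding property} if, for each test pair $(Y,Y_0)$, every continuous map $f\colon Y\to G$ that is injective on $Y_0$ is homotopic, relative to $Y_0$, to an embedding.

A group $G$ has \emph{independent arcs} if, for each compact $K\sub G$, there is a path $\alpha$ with $\alpha(0)=e$ such that $\alpha(s)\alpha(t)\inv\notin K$ for all $s\ne t$.
\end{defn}

The main result of this section is the following theorem.

\begin{thm}\label{embedding}
Every finitary group with a closed abelian subgroup of infinite arc dimension has the embedding property.
\end{thm}

There are two ways of obtaining the embedding property, given in the next two lemmata. We will show that one of them always applies.

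\begin{lem}\label{independent}
Every group with independent arcs has the embedding property.
\end{lem}
\begin{proof}
If $X$ is compact and $\alpha$ is chosen for $K=X\inv X$, then $(x,t)\mapsto x\alpha(t)$ is injective on $X\times[0,1]$. Thus, for each $m$, there are paths $\alpha_1,\dots,\alpha_m$ starting at $e$ such that the map
$$\Phi(x,t_1,\dots,t_m)=x\alpha_1(t_1)\cdots\alpha_m(t_m)$$
is injective on $f(Y)\times[0,1]^m$. Take an embedding $\iota\colon Y\to[0,1]^{m-1}$ for some $m$, and let $q=(\tau,\tau\iota)$. Then $q\inv(0)=Y_0$, and $q$ is injective outside $Y_0$. The maps $y\mapsto\Phi(f(y),tq(y))$, $t\in[0,1]$, form the required homotopy.
\end{proof}

\begin{lem}\label{largeLie}
A finitary group $G$ with abelian analytic subgroups of arbitrarily large dimension has the embedding property.
\end{lem}
\begin{proof}
Let $K=f(Y)\inv f(Y)$. Take a continuous homomorphism $p\colon\R^m\to G$ with discrete kernel, where $m\ge2\dim Y+1$ and $m\ge\dim K+2$. The closed set $K'=p\inv(K)$ contains $0$, and has dimension at most $m-2$. Thus, its complement in each open ball is dense and connected \cite{En}. Joining successive terms of a sequence outside $K'$ converging to $0$, we obtain a path $\delta$ in $\R^m$ with $\delta(0)=0$ and $\delta(t)\notin K'$ for $t>0$.

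Let $h_0=\delta\circ\tau$ and $\eta(y)=\frac12\dist(h_0(y),K')$. The zero set of $\eta$ is $Y_0$. Consider the complete metric space
$$\cH=\{h\in C(Y,\R^m): |h-h_0|\le\eta\}.$$
For $h\in\cH$, the map $f_h(y)=f(y)p(h(y))$ is homotopic to $f$ relative to $Y_0$. If $y\notin Y_0$ then $h(y)\notin K'$, and thus $f_h(y)\notin f(Y)$. It remains to make $f_h$ injective on $Y\sm Y_0$. For disjoint compact sets $Y_1,Y_2\sub Y\sm Y_0$, the condition $f_h(Y_1)\cap f_h(Y_2)=\emptyset$ is open. By the Baire Category Theorem, it suffices to show that it is dense.

Let $h\in\cH$ and $Y'=Y_1\cup Y_2$. Moving $h$ slightly towards $h_0$, we may assume that $|h-h_0|\le(1-\epsilon)\eta$ for some $\epsilon>0$. Then each small enough $u\in C(Y',\R^m)$ has an extension to $Y$, of the same norm, with $h+u\in\cH$.

Denote by $B_r$ the open ball of radius $r$ around $0$ in $\R^m$. Take a cross section $(S,p(B_{3\rho}))$ for $p(\R^m)$, with $p$ injective on $B_{3\rho}$, and regard $\beta$ as a map to $B_{3\rho}$. Cover $f_h(Y')$ by finitely many compact sets $C_i\sub g_iSp(B_\rho)$, with $g_i\in G$. Define
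$$Z_i=\{y\in Y':f_h(y)\in C_i\,p(\overline{B_\rho})\},\qquad b_i(y)=\beta(g_i\inv f_h(y))\quad(y\in Z_i).$$
By the Menger--N\"obeling Theorem, the embeddings form a dense $G_\delta$ subset of $C(Z_i,\R^m)$. The restriction maps $C(Y',\R^m)\to C(Z_i,\R^m)$ are open. Thus, there are arbitrarily small $u\in C(Y',\R^m)$ such that $b_i+u$ is injective on $Z_i$ for all $i$.

Take such $u$ with $|u|<\rho/2$, and assume that $y,y'\in Y'$ and $f_{h+u}(y)=f_{h+u}(y')$. Choose $i$ with $f_h(y)\in C_i$. Since $f_h(y')=f_h(y)p(u(y)-u(y'))$, both points lie in $Z_i$, and $b_i(y')=b_i(y)+u(y)-u(y')$. Thus, $y=y'$.
\end{proof}

Lemma \ref{largeLie} says nothing about groups without one-parameter subgroups. For these, we use the invariance lemma to show that sums of arcs have large dimension. In the next two lemmata, $G$ is a finitary abelian group, written additively.

\begin{defn}
An arc $J\sub G$ is \emph{nowhere analytic} if no subarc of $J$ is contained in a coset of an analytic subgroup of $G$.
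\end{defn}

\begin{lem}\label{growth}
If $J$ is nowhere analytic, then $\dim(X+J)>\dim X$ for each nonempty compact $X\sub G$. Consequently, each sum of $r$ subarcs of $J$ has dimension at least $r$.
\end{lem}
\begin{proof}
Assume that $\dim(X+J)\le n=\dim X$. Shrinking $X$, we may assume that $(X,A)$ is an $n$-membrane for some $A$. Take $x\in X\sm A$ and a neighborhood $U$ of $0$ with $(x+U)\cap(A+U)=\emptyset$. Shrinking $J$, we may assume that the set $E=J-J$ is contained in $U$. By Lemma \ref{invariance}, applied to the continua $J-c$ for $c\in J$,
\begin{equation}\label{eq:step}
y+E\sub X\quad\text{for all }y\in X\cap(x+U).
\end{equation}

Fix $c\in J$, and let $F=(J-c)\cup(c-J)$. Given $r$, take a neighborhood $U'$ of $0$ whose $r$-fold sum is contained in $U$. Cutting $J$ into short subarcs, we write $F$ as a finite union of translates of compact subsets of $E\cap U'$. Thus, the $r$-fold sum of $F$ is a finite union of translates of sets $E_1+\dots+E_r$, with $E_i\sub E\cap U'$ compact. By \eqref{eq:step} and induction, $x+E_1+\dots+E_r\sub X$. Hence the $r$-fold sum of $F$ has dimension at most $n$.

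By the countable sum theorem, the group generated by $F$ has compact dimension at most $n$. This group is arcwise connected, and by Corollary \ref{GP} it is analytic. One of its cosets contains $J$; a contradiction.
\end{proof}

The next argument is in the spirit of the category proofs of Kolmogorov's superposition theorem \cite{Ka}.

\begin{lem}\label{staircase}
If $G$ contains a nowhere analytic arc $J$, then $G$ has independent arcs.
\end{lem}
\begin{proof}
Let $K\sub G$ be compact. We may assume that $0\in K$. Let $m=\dim(K+J-J)+2$, and fix a homeomorphism $\gamma\colon[0,1]\to J$. For a path $h=(h_1,\dots,h_m)$ in $[0,1]^m$, let
$$\alpha_h(t)=\gamma(h_1(t))+\dots+\gamma(h_m(t)).$$
For disjoint closed intervals $I,I'\sub[0,1]$, the condition
\begin{equation}\label{eq:avoid}
(\alpha_h(I)-\alpha_h(I'))\cap K=\emptyset
\end{equation}
defines an open subset of $C([0,1],[0,1]^m)$. We show that this set is dense.

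Let $t_1,\dots,t_{q+m}\in[0,1]$. Regard $t_\nu$ as a value of the coordinate whose index is congruent to $\nu$ modulo $m$. Divide $[0,1]$ into $q$ equal intervals. Define a \emph{staircase path} $h$ as follows. During the $\nu$th interval, one coordinate moves linearly from $t_\nu$ to $t_{\nu+m}$, and the others rest at $t_{\nu+1},\dots,t_{\nu+m-1}$. On this interval, $\alpha_h$ takes its values in $J+c_\nu$, where
$$c_\nu=\gamma(t_{\nu+1})+\dots+\gamma(t_{\nu+m-1}).$$
By uniform continuity, each path is a uniform limit of staircase paths with $q\to\infty$.

Let $q$ be so large that $|\nu-\mu|>m$ whenever the $\nu$th interval meets $I$ and the $\mu$th meets $I'$. For such a pair, $c_\nu$ and $c_\mu$ depend on disjoint sets of parameters. The condition
$$c_\nu\in c_\mu+K+J-J$$
defines a closed subset of the parameter cube $[0,1]^{q+m}$. If this set had interior points, a sum of $m-1$ subarcs of $J$ would lie in a compact set of dimension $m-2$, contradicting Lemma \ref{growth}. Thus, an arbitrarily small change of the parameters avoids these finitely many sets, and gives \eqref{eq:avoid}.

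By the Baire Category Theorem, some $h$ satisfies \eqref{eq:avoid} for all disjoint closed intervals with rational endpoints. Take $\alpha=\alpha_h-\alpha_h(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding}]
Let $G$ be the given group, and $G_0$ be a closed abelian subgroup of infinite arc dimension. By Lemma \ref{largeLie}, we may assume that $G_0$ has an analytic subgroup $L$ of maximal dimension. If $L_1$ is another analytic subgroup of $G_0$, then $L+L_1$ is analytic, as a quotient of $L\times L_1$. It has the same dimension as $L$, and is thus equal to $L$. Hence $L$ contains all analytic subgroups of $G_0$.

Let $(S,B)$ be a cross section for $L$ in $G_0$. If $S$ contains no arc, then each path in $G_0$ lies locally, and thus entirely, in a coset of $L$. Then the arc component of $G_0$ is $L$, whose compact dimension is finite by the countable sum theorem. This is not the case, and thus $S$ contains an arc $J$.

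Each coset of $L$ meets $S$ in a countable set, since the sets $s+B$, $s\in S$, are disjoint and $L$ is second countable. Thus, $J$ is nowhere analytic. By Lemma \ref{staircase}, $G_0$ has independent arcs. As $G_0$ is closed, so does $G$. Apply Lemma \ref{independent}.
\end{proof}

\section{The classification theorem}\label{sec:class}

Let $(Y,Y_0)$ be a test pair with $Y_0\ne\emptyset$, and let $d=\dim Y$. We use \emph{Dugundji systems} (cf.\ \cite{Du}). There are a locally finite partition of unity $\lambda_1,\lambda_2,\dots$ on $Y\sm Y_0$, with at most $d+1$ nonzero terms at each point, and points $b_i\in Y_0$, such that
$$\dist(y,b_i)\le3\dist(y,Y_0)\quad\text{whenever }\lambda_i(y)>0.$$
To obtain these, refine the cover of $Y\sm Y_0$ by the balls of radius $\frac12\dist(y,Y_0)$ around its points $y$.

The following lemma is the reason that Theorem \ref{class} needs no local connectivity assumption.

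\begin{lem}\label{HEP}
Let $G$ be any topological group, $(Y,Y_0)$ be a test pair, and $f\colon Y\to G$ be continuous. Each homotopy $f_t\colon Y_0\to G$ starting at $f|_{Y_0}$ extends to a homotopy starting at $f$.
\end{lem}
\begin{proof}
We may assume that $Y_0\ne\emptyset$. Let $v_t(y)=f_0(y)\inv f_t(y)$ for $y\in Y_0$, so that $v_0$ is constantly $e$. For $y\notin Y_0$, let $s_0(y)=0$ and $s_i(y)=\lambda_1(y)+\dots+\lambda_i(y)$, and define
$$v_t(y)=\prod_{i\ge1}v_{ts_{i-1}(y)}(b_i)\inv\,v_{ts_i(y)}(b_i),$$
with the factors in increasing order of $i$. A factor with $\lambda_i(y)=0$ is trivial. Thus, this function is continuous on $(Y\sm Y_0)\times[0,1]$.

Assume that $y_k\notin Y_0$ and $(y_k,t_k)\to(b,t)$, with $b\in Y_0$. Passing to a subsequence, we may assume that the number of indices with $\lambda_i(y_k)>0$ is a constant $r\le d+1$, and that the corresponding partial sums converge, to $a_1\le\dots\le a_r=1$. Let $a_0=0$. The corresponding points $b_i$ converge to $b$. Thus,
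$$v_{t_k}(y_k)\to\prod_{\nu=1}^r v_{ta_{\nu-1}}(b)\inv\,v_{ta_\nu}(b)=v_t(b).$$
It follows that $v$ is continuous on $Y\times[0,1]$. The required homotopy is $f(y)v_t(y)$.
\end{proof}

Theorem \ref{class} follows from Theorem \ref{embedding} and the next result. The proof uses the back-and-forth method, as in Sakai's work on $\R^\infty$-manifolds \cite{Sa}.

\begin{thm}\label{backforth}
Homotopy equivalent finitary groups with the embedding property are homeomorphic.
\end{thm}
\begin{proof}
Let $f\colon G\to H$ and $g\colon H\to G$ be homotopy inverses. Assume that $X\sub G$ is compact and $\varphi\colon X\to H$ is an embedding homotopic to $f|_X$. Let $Y\supseteq\varphi(X)$ be compact. As $g\circ\varphi$ is homotopic to the inclusion of $X$, the map $\varphi\inv\colon\varphi(X)\to G$ is homotopic to $g|_{\varphi(X)}$. By Lemma \ref{HEP}, it extends to a map on $Y$ homotopic to $g|_Y$. By the embedding property, it extends to an embedding $\psi\colon Y\to G$ homotopic to $g|_Y$. The same argument applies with the groups interchanged.

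Starting with the empty map and alternating, we obtain increasing sequences of compact sets $X_n\sub G$ and $Y_n\sub H$, and embeddings $\varphi_n\colon X_n\to Y_n$ and $\psi_n\colon Y_n\to X_{n+1}$, such that $\psi_n\circ\varphi_n$ and $\varphi_{n+1}\circ\psi_n$ are the inclusions. We choose $X_n$ and $Y_n$ to contain the $n$th terms of sequences witnessing that the groups are $k_\w$. The maps $\bigcup_n\varphi_n$ and $\bigcup_n\psi_n$ are then mutually inverse and continuous.
\end{proof}

For Theorem \ref{manifold}, we use two results from \cite{Sa}. A finitary space $M$ is an $\R^\infty$-manifold if, for each test pair $(Y,Y_0)$, each embedding of $Y_0$ in $M$ extends to an embedding of a neighborhood of $Y_0$. Every such manifold has the homotopy type of a countable CW complex.

\begin{proof}[Proof of Theorem \ref{manifold}]
Let $G$ be a locally contractible finitary abelian group. There are an open neighborhood $U$ of $0$ and a homotopy $c_t\colon U\to G$ from a constant map to the inclusion. Subtracting $c_t(0)$, we may assume that $c_0=0$ and that $c_t(0)=0$ for all $t$. Then the paths $t\mapsto c_t(x)$ are small when $x$ is small, and $G$ is locally arcwise connected. If the arc dimension is finite, Corollary \ref{GP} shows that the arc component is an open Lie subgroup of $G$.

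Assume that the arc dimension is infinite. By Theorem \ref{embedding} and Sakai's criterion, it suffices to extend each continuous map $f\colon Y_0\to G$, where $Y_0\ne\emptyset$, to a closed neighborhood of $Y_0$. For $y\notin Y_0$, let $i_1<\dots<i_r$ be the indices with $\lambda_i(y)>0$. Let $z_1=f(b_{i_1})$, and
$$z_\nu=z_{\nu-1}+c_{\theta_\nu}\bigl(f(b_{i_\nu})-z_{\nu-1}\bigr),\qquad\text{where }\theta_\nu=\min\{1,2(d+1)\lambda_{i_\nu}(y)\}.$$
Set $f(y)=z_r$. Since $r\le d+1$ and $f$ is uniformly continuous on $Y_0$, this is defined for all $y$ close enough to $Y_0$, and the extension is continuous at the points of $Y_0$. A step with $\theta_\nu=0$ has no effect, and a step with $\theta_\nu=1$ erases the effect of the earlier steps. Near each point outside $Y_0$, some fixed index has parameter constantly $1$. Thus, the extension is continuous, and $G$ is an $\R^\infty$-manifold.

It remains to show that the listed invariants are complete. An abelian Lie group is homeomorphic to the product of $\R^a\times\T^b$ and a discrete space, and the dimension and $\pi_1$ determine $a$ and $b$. An arcwise connected abelian group is weakly homotopy equivalent to a product of Eilenberg--Mac\,Lane spaces \cite[Corollary 4K.7]{Ha}. Thus, in the infinite-dimensional case, two groups with the same invariants are weakly homotopy equivalent. Having the homotopy types of CW complexes, they are homotopy equivalent, and Theorem \ref{class} applies.
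\end{proof}

\begin{cor}
Let $G$ be a finitary abelian group.
\begin{enumerate}
\item The arc component of $G$ is analytic, or $G$ is homeomorphic to $G\times\R^\infty$.
\item If $G$ is contractible, then it is isomorphic to some $\R^n$ or homeomorphic to $\R^\infty$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), apply Theorem \ref{class} to $G$ and $G\times\R^\infty$. For (2), note that the preceding proof only requires one neighborhood of $0$ that is contractible in $G$.
\end{proof}

\section{Application to the free topological groups}\label{sec:free}

\begin{proof}[Proof of Corollary \ref{free}]
Let $X$ be the direct limit of its compact subsets $K_n$, and let $G$ be $F(X)$ or $A(X)$, written multiplicatively. Then $G$ is the direct limit of the compact sets $W_n$ of words of length at most $n$ over $K_n$ \cite[\S7.4]{AT}. Each $W_n$ is metrizable, as a continuous image of a compact metrizable space. By the uniqueness of reduced forms, it is a countable union of compact sets embeddable in $K_n^n$. Thus, $G$ is finitary.

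Let $\gamma$ be an injective path in $X$, and let $\alpha(t)=\gamma(t)^n\gamma(0)^{-n}$. For $s\ne t$, the word $\alpha(s)\alpha(t)\inv=\gamma(s)^n\gamma(t)^{-n}$ has reduced length $2n$, and is not in $W_n$. Hence $G$ has independent arcs, and by Lemma \ref{independent} it has the embedding property. The same holds for the groups over $Y$.

A homotopy of maps $X\to Y$ defines a continuous map from $X$ to the group $C([0,1],F(Y))$. Extending it to $F(X)$, we obtain a homotopy of the induced homomorphisms. Thus, $F(X)$ and $F(Y)$ are homotopy equivalent, and similarly for $A(X)$ and $A(Y)$. Apply Theorem \ref{backforth}.
\end{proof}

\begin{exam}
Let $X$ be a contractible finite-dimensional compact metric space with more than one point, such as the cone over the Cantor set or over the pseudo-arc. Then $A(X)$ and $F(X)$ are homotopy equivalent to $\Z$. By Theorem \ref{backforth}, both are homeomorphic to $\Z\times\R^\infty$.
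\end{exam}

\section{Concluding remarks}

Neither dimension hypothesis can be removed from Theorem \ref{class}. The groups $\R$ and $\R^2$ are homotopy equivalent. The dual group of the separable Hilbert space is a contractible $k_\w$ group with metrizable compact subsets, but it contains a Hilbert cube, and is thus not homeomorphic to $\R^\infty$.

Commutativity plays no role in Theorems \ref{main} and \ref{sigma}. By Theorems \ref{embedding} and \ref{backforth}, Theorem \ref{class} extends to all finitary groups with a closed abelian subgroup of infinite arc dimension. We do not know whether it holds for all finitary groups of infinite arc dimension. This would follow if all of these groups had the embedding property.

\end{document}
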